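\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bH}{\mathbf H}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}

\title[Boltzmann equation without cut-off by contraction]{A sector condition and a short Cauchy theory for the inhomogeneous Boltzmann equation for hard potentials without cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

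\begin{document}

\begin{abstract}
We give a short proof of the theorem of H\'erau, Tonon and Tristani on global existence, uniqueness and exponential stability near a Maxwellian, in spaces with polynomial weights, for the Boltzmann equation on the torus with hard potentials and a moderate angular singularity. The main point is that the collision operator is bounded by its own Dirichlet form, with no loss of weight. The equation is then semilinear and is solved by one contraction. The decay of the linearized semigroup follows from the $H$-theorem applied to the adjoint operator. We use no pseudo-differential calculus, no hypoelliptic estimate, no enlargement theorem and no previously known spectral gap. The proof needs fewer moments and fewer derivatives than the original one, and gives every decay rate below the optimal linear rate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

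\subsection{The model}
Let $\T^3=(\R/2\pi\Z)^3$, with its normalized measure. We are interested in the Cauchy problem
\begin{equation}\label{eq:Bol}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad f_{|t=0}=f_0,\qquad (x,v)\in\T^3\times\R^3,
\end{equation}
where
\[
Q(f,g)=\int_{\R^3\times\Sp^2}B\,(f'_*g'-f_*g)\dd\sigma\dd v_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\sigma .
\]
Primes and stars indicate evaluation at $v'$, $v_*$, $v'_*$. Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The kernel is supported in $\theta\le\pi/2$, where it satisfies
\begin{equation}\label{eq:B}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \sin\theta\,b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<\gamma<1,\quad 0<s<\tfrac12 .
\end{equation}
The operator $Q$ is understood through its weak form
\begin{equation}\label{eq:weak}
\int_{\R^3}Q(f,g)\,\psi\dd v=\int B\,f_*\,g\,(\psi'-\psi)\dd\sigma\dd v_*\dd v .
\end{equation}
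Because $s<1/2$, this integral converges absolutely if $\psi$ is Lipschitz and $f,g$ have two moments in $L^1$.

A \emph{collision invariant} is a linear combination $p$ of $1,v_1,v_2,v_3,|v|^2$. We set $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
\LL h=Q(\mu,h)+Q(h,\mu),\qquad \Lambda=\LL-v\cdot\nabla_x,\qquad
\Pi_0h=\sum_{i=1}^5\Big(\int_{\T^3\times\R^3}h\,p_i\dd x\dd v\Big)\,p_i\,\mu ,
\]
where $(p_i)$ is a real basis of collision invariants, orthonormal in $L^2(\mu\dd v)$. The condition $\Pi_0(f_0-\mu)=0$ says that $f_0$ and $\mu$ have equal mass, momentum and energy.

\subsection{Notations and function spaces}
We write $\la v\ra=(1+|v|^2)^{1/2}$, and $L^q_k$ for the space with norm $\|\la v\ra^kg\|_{L^q(\R^3)}$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ denote the unweighted $L^2$ norm and Hermitian product, and the dualities extending that product. Fourier transforms are unitary. We fix a smooth function $\chi$ with $\mathbf 1_{|v|\le2}\le\chi\le\mathbf 1_{|v|\le3}$ and put $\chi_R=\chi(\cdot/R)$.

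For $w\in\R^3$, let
\[
E_w(G)=\int_{\R^3\times\Sp^2}b(\cos\theta)\,|G'-G|^2\dd\sigma\dd v\qquad\text{with } v_*=w .
\]
The anisotropic space $V$ consists of all $G\in L^2(\R^3)$ for which
\begin{equation}\label{eq:V}
\|G\|_V^2=\|\wt G\|^2+\int_{\R^3}\mu(w)\la w\ra^{-\gamma}E_w(\wt G)\dd w<\infty,\qquad \wt G:=\la v\ra^{\gamma/2}G .
\end{equation}
This is the space $H^{s,*}_v$ of \cite{HTT}. There $b$ is truncated to small angles, which gives an equivalent norm, since a bounded angular kernel contributes $O(\|\wt G\|^2)$ by \eqref{eq:change} below. We denote by $V_k$ and $W_k$ the spaces with norms $\|\la v\ra^kg\|_V$ and $\|\la v\ra^kg\|_{V'}$.

Fix an integer $n\ge2$ and exponents $k_0\ge k_1\ge\dots\ge k_n>11/2$, and define
\[
\bX=\bigcap_{j=0}^nH^j_xL^2_{k_j},\qquad
\bY=\bigcap_{j=0}^nH^j_xV_{k_j},\qquad
\bZ=\bigcap_{j=0}^nH^j_xW_{k_j}.
\]
A \emph{global weak solution} is a distributional solution $f$ of \eqref{eq:Bol} with $f-\mu\in L^\infty(0,T;\bX)\cap L^2(0,T;\bY)$ for all $T>0$.

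\subsection{Cauchy theory and convergence to equilibrium}
We shall see that $\Lambda$ generates a semigroup $S_\Lambda(t)$ on $L^2_xL^2_k$ for each $k>11/2$. Let $\lambda_\star(k)$ be the supremum of the numbers $\lambda$ such that
\begin{equation}\label{eq:rate}
\|S_\Lambda(t)h_0\|_{L^2_xL^2_k}=O(e^{-\lambda t})\quad\text{for each }h_0\in C_c^\infty(\T^3\times\R^3)\text{ with }\Pi_0h_0=0 .
\end{equation}
No uniformity in $h_0$ is required here. Clearly $\lambda_\star(k)$ is nonincreasing in $k$.

\begin{theo}\label{theo:main}
Assume \eqref{eq:B}. Then $\lambda_\star(k_0)>0$, and there are $\varepsilon_0,C>0$ with the following property. If $\Pi_0(f_0-\mu)=0$ and $\|f_0-\mu\|_\bX\le\varepsilon_0$, then \eqref{eq:Bol} has exactly one global weak solution $f$, and
\[
\|f-\mu\|_{L^\infty(\R_+;\bX)}+\|f-\mu\|_{L^2(\R_+;\bY)}\le C\|f_0-\mu\|_\bX .
\]
Moreover, for every $0<\lambda<\lambda_\star(k_0)$ there is $C_\lambda$, independent of $f_0$, such that
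\[
\|f(t)-\mu\|_\bX\le C_\lambda\,e^{-\lambda t}\,\|f_0-\mu\|_\bX\qquad\text{for all }t\ge0 .
\]
\end{theo}

The main theorem of H\'erau, Tonon and Tristani \cite{HTT} is the case $n=3$, $k_j=k-2js$, $k>21/2+\gamma+22s$, in which $\bX$ and $\bY$ are their spaces $\mathbf X$ and $\mathbf Y^*$. Their range of decay rates is included in ours. Indeed, if the linearized flow decays at rate $\lambda_1$ in any space lying between $C_c^\infty$ and $L^2_xL^2_{k_0}$, then $\lambda_1\le\lambda_\star(k_0)$ by definition. This applies to $\bX$. It also applies to the Gaussian spaces $H^q_{x,v}(\mu^{-1/2})$, $q\ge1$, from which the rate in \cite{HTT} is taken: they embed in $L^2_xV_{k_0}$ by Lemma~\ref{lem:V}, so the flows agree by Lemma~\ref{lem:lin}.

Theorem~\ref{theo:main} also covers $\bX=H^2_xL^2_k$ for $k>11/2$, with the same weight on all derivatives. As in \cite{HTT}, the sign of $f$ plays no role. Our constants $\varepsilon_0$ and $C_\lambda$ are not explicit, because one step uses compactness.

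Let us recall the earlier proofs. For perturbations with Gaussian decay, the theory is due to Gressman and Strain \cite{GS} and to Alexandre, Morimoto, Ukai, Xu and Yang \cite{AMUXY}. The proof of \cite{HTT} for polynomial weights combines the enlargement theory of Gualdani, Mischler and Mouhot \cite{GMM} with hypoelliptic estimates obtained by Wick quantization. Alonso, Morimoto, Sun and Yang \cite{AMSY} treated all $s\in(0,1)$, and Cao, He and Ji \cite{CHJ} treated soft potentials. Both papers also rely on regularization of the linearized semigroup. In the whole space, Carrapatoso and Gervais \cite{CG} and Cao, Duan and Li \cite{CDL} instead split the solution into a polynomial part and a Gaussian part, following Caflisch, and apply the Gaussian theory to the second.

All these works on polynomial weights use an upper bound on $Q$, such as the one of He \cite{He}, which costs a factor $\la v\ra^{2s}$ more than the dissipation provides. This is why their weights decrease with the number of derivatives, and why they construct solutions by approximation schemes. The loss is pointed out as an obstacle in \cite{CHJ} and \cite{CDL}.

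\subsection{Strategy of the proof}
Our first observation is that the loss disappears when both arguments are measured in the norm \eqref{eq:V} itself:
\begin{equation}\label{eq:key}
\|Q(f,g)\|_{W_k}\lesssim\|f\|_{L^1_4}\|g\|_{V_k}+\|g\|_{L^1_4}\|f\|_{V_k}.
\end{equation}
With $v_*$ frozen, a collision of angle $\theta$ acts as a symmetric spherical average followed by a dilation of ratio $\cos(\theta/2)$. Only the dilation is not symmetric, and a Fourier transform in $\log|v-v_*|$ shows that it is dominated by the Dirichlet form (Lemma~\ref{lem:sector}). In the language of Dirichlet forms, this is a sector condition. Once \eqref{eq:key} is known, Theorem~\ref{theo:main} reduces to a linear estimate and Banach's fixed point theorem.

We have not found \eqref{eq:key} in the literature, but several of its ingredients are borrowed.
\begin{itemize}
\item The separation of a collision into a rotation and a dilation is He's geometric decomposition \cite{He}.
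\item Lemma~\ref{lem:compare} is a pointwise version of arguments based on Bobylev's identity \cite{Bob} in \cite{ADVW,AMUXY,HTT}.
\item The expansion of the weight in Lemma~\ref{lem:weight}, and the Povzner-type cancellation in Proposition~\ref{prop:Q}(ii), follow \cite{AMSY}.
\end{itemize}
All of them are proved below. The only results we quote are the three textbook facts listed in Appendix~\ref{app}.

\subsection{Exponential decay of the linearized semigroup}
The linear statement is the following.

\begin{theo}\label{theo:lin}
Let $k>11/2$. Then $\lambda_\star(k)>0$, and for $0\le\lambda<\lambda_\star(k)$,
\[
\|S_\Lambda(t)(h_0-\Pi_0h_0)\|_{L^2_xL^2_k}\lesssim e^{-\lambda t}\|h_0\|_{L^2_xL^2_k},\qquad t\ge0,\quad h_0\in L^2_xL^2_k .
\]
\end{theo}

Reducing decay to the absence of eigenvalues by compactness is an old idea, which goes back at least to Ukai \cite{Ukai} in the cut-off case. With a polynomial weight, the difficulty is that an eigenfunction of $\Lambda$ is not known to have Gaussian decay, so the $H$-theorem cannot be applied to it. Our second observation is that this difficulty does not arise for the adjoint. Its eigenfunctions belong to $L^2_{-k}$, which is \emph{contained} in $L^2(\mu\dd v)$, and the $H$-theorem applies to them directly.

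\subsection{Outline of the paper}
Section~\ref{sec:Q} contains all the estimates on the collision operator. Theorem~\ref{theo:lin} is proved in Section~\ref{sec:lin}, and Theorem~\ref{theo:main} in Section~\ref{sec:nonlin}.

\section{Preliminaries on the Boltzmann collision operator}\label{sec:Q}

In Sections~\ref{sec:Q} and~\ref{sec:lin}, we fix $k>11/2$ and $m=\la v\ra^k$. Note that $L^2_k\subset L^1_4$.

\subsection{Geometry of a collision}
Put
\[
u=v-v_*,\qquad \kappa=\frac u{|u|},\qquad \alpha=\cos\frac\theta2,\qquad \beta=\sin\frac\theta2,\qquad \rho=\frac{3+\gamma}2 .
\]
Write $\sigma=\cos\theta\,\kappa+\sin\theta\,\omega$, with $\omega$ in the unit circle orthogonal to $\kappa$. Then
\begin{equation}\label{eq:geom}
v'-v_*=\alpha|u|\,(\alpha\kappa+\beta\omega),\qquad v'-v=\beta|u|\,(\alpha\omega-\beta\kappa).
\end{equation}
When $(\kappa,\omega)$ is uniformly distributed among orthonormal pairs, both vectors in brackets are uniformly distributed on $\Sp^2$. Rescaling $|u|$, we obtain the two usual changes of variables: for fixed $\theta$ and $\Phi\ge0$,
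\begin{equation}\label{eq:change}
\begin{aligned}
\int|u|^\gamma\Phi'\dd\omega\dd v&=\alpha^{-2\rho}\int|u|^\gamma\Phi\dd\omega\dd v&&(v_*\text{ fixed}),\\
\int|u|^\gamma\Phi'\dd\omega\dd v_*&=\beta^{-2\rho}\int|u|^\gamma\Phi_*\dd\omega\dd v_*&&(v\text{ fixed}).
\end{aligned}
\end{equation}
They also hold with $\gamma=0$, $\rho=3/2$. Let $\|G\|_w^2=\int|v-w|^\gamma|G|^2\dd v$, so that
\[
\|G\|_w\lesssim\la w\ra^{\gamma/2}\|\wt G\|,\qquad \int\mu(w)\|G\|_w^2\dd w\approx\|\wt G\|^2 .
\]
For any function $a(\theta)\ge0$, the Cauchy--Schwarz inequality at fixed $\theta$ and \eqref{eq:change} give
\begin{align}
\int aB\,|f_*GH'|\dd\sigma\dd v_*\dd v&\le\int_{\Sp^2}ab\,\alpha^{-\rho}\dd\sigma\int|f(w)|\,\|G\|_w\|H\|_w\dd w,\label{eq:CS1}\\
\int aB\,|F_*gH'|\dd\sigma\dd v_*\dd v&\le\int_{\Sp^2}ab\,\beta^{-\rho}\dd\sigma\int|g(w)|\,\|F\|_w\|H\|_w\dd w.\label{eq:CS2}
\end{align}

\begin{lem}\label{lem:weight}
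We have $m'=\alpha^km+\beta^km_*+r$, with $|r|\lesssim\beta\la v\ra^{k-1}\la v_*\ra+\beta^{k-1}\la v\ra\la v_*\ra^{k-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:geom}, $\la v'\ra^2=\alpha^2\la v\ra^2+\beta^2\la v_*\ra^2+2\alpha\beta|u|\,\omega\cdot v$. Since $\omega\perp u$, we have $|u|\,|\omega\cdot v|\le|u\wedge v|\le|v||v_*|$. Hence $|y-z|\le\la v'\ra\le y+z$, where $y=\alpha\la v\ra$ and $z=\beta\la v_*\ra$. If $y\ge z$, the mean value theorem gives $|\la v'\ra^k-y^k-z^k|\lesssim y^{k-1}z$. The case $z\ge y$ is symmetric.
\end{proof}

\subsection{Bounds on the anisotropic norm}
We first compare the forms $E_w$ with one another.

\begin{lem}\label{lem:compare}
Let $D$ be a ball of radius $1$. For $G\in L^2$ and $w\in\R^3$,
\[
\la w\ra^{-2}E_w(G)+\|G\|_{H^s}^2\le C_D\Big(\|G\|^2+\int_DE_z(G)\dd z\Big).
\]
\end{lem}

\begin{proof}
Write $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, so that $v'=v^+$ when $v_*=0$. Suppose first that $b$ is bounded, and let $TG(v)=\int b\,G(v^+)\dd\sigma$. By \eqref{eq:change}, $T$ is bounded on $L^2$, and $E_0(G)=C_b\|G\|^2-2\Re(TG,G)$ for a constant $C_b$. Applying to $\sigma$ the reflection that exchanges $\xi/|\xi|$ and $v/|v|$, we get Bobylev's identity
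\[
\int_{\Sp^2}b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)e^{-iv\cdot\xi^+}\dd\sigma=\int_{\Sp^2}b\Big(\frac v{|v|}\cdot\sigma\Big)e^{-i\xi\cdot v^+}\dd\sigma .
\]
It shows that $(T\wh G,\wh G)=(G,TG)$, whence $E_0(G)=E_0(\wh G)$. By monotone convergence, this remains true for our kernel $b$. Since $E_w(G)=E_0(G(\cdot+w))$, we deduce
\begin{equation}\label{eq:Bob}
E_w(G)=\int b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\big|\wh G(\xi^+)-e^{iw\cdot\xi^-}\wh G(\xi)\big|^2\dd\sigma\dd\xi .
\end{equation}

Let $\varphi(\eta)$ be the mean of $e^{iz\cdot\eta}$ over $z\in D$. Then $|\varphi|<1$ away from $0$, $\varphi\to0$ at infinity, and $1-|\varphi|^2\sim|\eta|^2/5$ at $0$. Therefore
\[
1-|\varphi(\eta)|^2\gtrsim\min(1,|\eta|^2)\gtrsim\la w\ra^{-2}|e^{iw\cdot\eta}-\varphi(\eta)|^2 .
\]
For complex numbers $A$ and $A^+$, it follows that
\begin{align*}
\frac1{|D|}\int_D|A^+-e^{iz\cdot\eta}A|^2\dd z&=|A^+-\varphi A|^2+(1-|\varphi|^2)|A|^2\\
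&\gtrsim\la w\ra^{-2}|A^+-e^{iw\cdot\eta}A|^2+\min(1,|\eta|^2)|A|^2 .
\end{align*}
Insert this in \eqref{eq:Bob}, with $\eta=\xi^-$. The lemma follows, because $|\xi^-|=\beta|\xi|$ and $\int b\min(1,\beta^2|\xi|^2)\dd\sigma\gtrsim|\xi|^{2s}$ for $|\xi|\ge1$.
\end{proof}

In particular, for every ball $D$ of radius $1$,
\begin{equation}\label{eq:equiv}
\la w\ra^{-2}E_w(\wt G)+\|\wt G\|^2_{H^s}\lesssim\|G\|_V^2\le C_D\Big(\|\wt G\|^2+\int_DE_z(\wt G)\dd z\Big).
\end{equation}

We shall also need a product rule. Suppose $|\nabla\phi|\lesssim\la v\ra^{a-1}$ with $0\le a\le1$, and take $v_*=w$. Every point $y$ of the segment $[v,v']$ satisfies $|y-w|\ge\alpha|v-w|$, hence $\la v\ra\lesssim\la y\ra\la w\ra$. As $|v'-v|=\beta|v-w|$, we get $|\phi'-\phi|\lesssim\theta\la v\ra^a\la w\ra^{2-a}$. Thus
\begin{equation}\label{eq:product}
\int b\,\big|(\phi G)'-\phi G-\phi'\,(G'-G)\big|^2\dd\sigma\dd v\lesssim\la w\ra^{4-2a}\|\la v\ra^aG\|^2 .
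\end{equation}

\begin{lem}\label{lem:V}
\begin{enumerate}
\item[(i)] $V$ is a Hilbert space, compactly embedded in $L^2$. It contains every $G$ such that $\wt G$ and $\la v\ra\nabla\wt G$ are in $L^2$.
\item[(ii)] If $|\phi|+\la v\ra|\nabla\phi|\le1$, then $\|\phi G\|_V\lesssim\|G\|_V$.
\item[(iii)] $C_c^\infty$ is dense in $V$, and $\chi_RG\to G$ in $V$ as $R\to\infty$, for every $G\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Completeness follows from Fatou's lemma. Compactness follows from \eqref{eq:equiv}, Rellich's theorem and $\gamma>0$. For fixed $\theta$ and $t\in[0,1]$, the vector $v+t(v'-v)-w$ is $|u|$ times a fixed combination of $\kappa$ and $\omega$, of length between $\alpha$ and $1$. So Taylor's formula and the argument for \eqref{eq:change} give $E_w(\wt G)\lesssim\int|v-w|^2|\nabla\wt G|^2\dd v$.

(ii) Apply \eqref{eq:product} to $\wt G$, with $a=0$.

(iii) We have $E_w(\wt G(\cdot+y))=E_{w+y}(\wt G)$. By \eqref{eq:equiv} and (ii), mollifying $\wt G$ and truncating by $\chi_R$ therefore produce functions of $C_c^\infty$ that are bounded in $V$ and tend to $G$ in $L^2$. They converge weakly in $V$, so the subspace $C_c^\infty$ is dense. The last claim follows from density and (ii).
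\end{proof}

The Dirichlet form that appears in the estimates of $Q$ is
\[
N_w(G)^2=\|G\|_w^2+\int B\,|G-\alpha^\rho G'|^2\dd\sigma\dd v\qquad\text{with }v_*=w .
\]

\begin{lem}\label{lem:N}
For $G\in V$, we have $N_w(G)^2\lesssim\la w\ra^4\|G\|_V^2$ and $\|G\|_V^2\lesssim\int\mu(w)N_w(G)^2\dd w$.
\end{lem}

\begin{proof}
Since $1-\alpha^\rho\lesssim\theta^2$, \eqref{eq:change} gives $N_w(G)^2\approx\|G\|_w^2+\int B|G'-G|^2\dd\sigma\dd v$. Next, $|v-w|^\gamma\approx|v'-w|^\gamma\lesssim\la w\ra^\gamma\la v'\ra^\gamma$. By \eqref{eq:product} with $\phi=\la v\ra^{\gamma/2}$,
\[
N_w(G)^2\lesssim\la w\ra^\gamma\big(E_w(\wt G)+\la w\ra^{4-\gamma}\|\wt G\|^2\big),
\]
and the first bound follows from \eqref{eq:equiv}.

For the second bound, let $\phi_1=\chi\la v\ra^{\gamma/2}$ and $\phi_2=(1-\chi)\la v\ra^{\gamma/2}$. Let $D_1$ and $D_2$ be the balls of radius $1$ centered at $(5,0,0)$ and at $0$. If $w\in D_i$, then $\phi_i(v')^2\lesssim|v'-w|^\gamma\le|v-w|^\gamma$. Hence $E_w(\phi_iG)\lesssim N_w(G)^2+\|\wt G\|^2$, by \eqref{eq:product}. It remains to apply the right inequality of \eqref{eq:equiv} to $\chi G$ with $D=D_1$, and to $(1-\chi)G$ with $D=D_2$.
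\end{proof}

\subsection{The sector condition}
For real Schwartz functions $G$ and $H$, set
\[
q_w(G,H)=\int B\,G\,(H-\alpha^\rho H')\dd\sigma\dd v\qquad\text{with }v_*=w .
\]
By \eqref{eq:change}, for each fixed $\theta$,
\begin{equation}\label{eq:square}
\int|u|^\gamma G\,(G-\alpha^\rho G')\dd\omega\dd v=\frac12\int|u|^\gamma(G-\alpha^\rho G')^2\dd\omega\dd v .
\end{equation}
In particular $0\le q_w(G,G)\le N_w(G)^2$. The next lemma is the heart of the paper.

\begin{lem}\label{lem:sector}
Uniformly in $w$, we have $|q_w(G,H)|\lesssim N_w(G)N_w(H)$.
\end{lem}

\begin{proof}
For $(t,\kappa)\in\R\times\Sp^2$, let $g(t,\kappa)=e^{\rho t}G(w+e^t\kappa)$, and define $h$ from $H$ in the same way. Then $\|g\|_{L^2(\R\times\Sp^2)}=\|G\|_w$. Let $A_\theta$ be the operator that averages a function on $\Sp^2$ over circles of angular radius $\theta/2$. It is a self-adjoint contraction of $L^2(\Sp^2)$. Put
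\[
a=-\log\alpha,\qquad \dd\nu=2\pi\,b(\cos\theta)\sin\theta\dd\theta .
\]
By \eqref{eq:geom}, the mean of $\alpha^\rho H'$ over $\omega$ at the point $v=w+e^t\kappa$ equals $e^{-\rho t}(A_\theta h)(t-a,\kappa)$. Taking the Fourier transform in $t$, we obtain
\[
q_w(G,H)=\iint\big(\wh g(\tau),(1-e^{-ia\tau}A_\theta)\wh h(\tau)\big)_{L^2(\Sp^2)}\dd\tau\dd\nu=q^{(1)}(G,H)+q^{(2)}(G,H),
\]
where $q^{(1)}$ corresponds to the operator $1-\cos(a\tau)A_\theta$ and $q^{(2)}$ to $i\sin(a\tau)A_\theta$.

The first operator is self-adjoint, and it is bounded below by $1-|\cos(a\tau)|\ge\frac12\sin^2(a\tau)$. The second is skew-adjoint. Thus $q^{(1)}$ is a nonnegative Hermitian form, and
\begin{equation}\label{eq:sin}
\frac12\int\|\wh g(\tau)\|^2\int\sin^2(a\tau)\dd\nu\dd\tau\le q^{(1)}(G,G)=q_w(G,G)\le N_w(G)^2 .
\end{equation}
By the Cauchy--Schwarz inequality, $|q^{(1)}(G,H)|\le N_w(G)N_w(H)$.

In the variable $a\approx\theta^2$, \eqref{eq:B} reads $\dd\nu\approx a^{-1-s}\dd a$ on $(0,\frac12\log2]$. By scaling,
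\[
\int|\sin(a\tau)|\dd\nu\lesssim|\tau|^s\lesssim1+\int\sin^2(a\tau)\dd\nu .
\]
Consequently
\[
|q^{(2)}(G,H)|\lesssim\int\|\wh g(\tau)\|\,\|\wh h(\tau)\|\Big(1+\int\sin^2(a\tau)\dd\nu\Big)\dd\tau\lesssim N_w(G)N_w(H),
\]
by the Cauchy--Schwarz inequality and \eqref{eq:sin}.
\end{proof}

\subsection{Homogeneous estimates}
Let $L=m\LL m^{-1}$.

\begin{prop}\label{prop:Q}
\begin{enumerate}
\item[(i)] Estimate \eqref{eq:key} holds for all $f,g\in V_k$. In particular $L:V\to V'$ is bounded.
\item[(ii)] There are $c_0,M>0$ such that
\begin{equation}\label{eq:Garding}
\Re(LH,H)\le-c_0\|H\|_V^2+M\|H\|^2\qquad\text{for all }H\in V .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By density, and since the operators are real, it suffices to consider real Schwartz functions.

(i) Put $F=mf$ and $G=mg$. By \eqref{eq:weak} and Lemma~\ref{lem:weight}, $(mQ(f,g),H)=I_1+I_2+I_3$, where
\[
I_1(f,g)=\int Bf_*G\,(\alpha^kH'-H),\qquad
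I_2(f,g)=\int B\beta^kF_*\,g\,H',\qquad
I_3(f,g)=\int B\,r f_*\,g\,H' .
\]
We write
\[
I_1(f,g)=-\int f(w)\,q_w(G,H)\dd w-\int B\,(\alpha^\rho-\alpha^k)f_*GH' ,
\]
where $0\le\alpha^\rho-\alpha^k\lesssim\theta^2$. Lemma~\ref{lem:sector}, \eqref{eq:CS1} and Lemma~\ref{lem:N} give
\[
|I_1(f,g)|\lesssim\int|f(w)|N_w(G)N_w(H)\dd w\lesssim\|f\|_{L^1_4}\|G\|_V\|H\|_V .
\]
For $I_2$ we use \eqref{eq:CS2}. For the two terms in the bound on $r$ we use \eqref{eq:CS1} and \eqref{eq:CS2} respectively. The angular integrals are finite because $2s<1$ and $k-1-\rho>1$. Since $\la v\ra^{\gamma/2-1}\le1$, we get
\[
|I_2(f,g)|\lesssim\|g\|_{L^1_4}\|F\|_V\|H\|_V,\qquad
|I_3(f,g)|\lesssim\big(\|f\|_{L^1_4}\|G\|+\|g\|_{L^1_4}\|F\|\big)\|H\|_V .
\]
This proves (i).

(ii) Let $H=mh$. Then $(LH,H)$ is the sum of the six terms $I_j(\mu,h)$ and $I_j(h,\mu)$. As $\|h\|_{L^1_4}\lesssim\|H\|$, the bounds above show that four of them are $O(\|H\|\,\|H\|_V)$. The two others are $I_1(\mu,h)$ and $I_2(h,\mu)$. In the first we write
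\[
H(\alpha^kH'-H)=-\alpha^{k-\rho}H(H-\alpha^\rho H')-(1-\alpha^{k-\rho})H^2
\]
and use \eqref{eq:square}. To the second we apply \eqref{eq:CS2}. This gives
\begin{align*}
I_1(\mu,h)+I_2(h,\mu)\le&-\frac12\int B\,\alpha^{k-\rho}\mu_*\,(H-\alpha^\rho H')^2\\
&-\int_{\Sp^2}b\,(1-\alpha^{k-\rho}-\beta^{k-\rho})\dd\sigma\int\mu(w)\|H\|_w^2\dd w .
\end{align*}
Now $\alpha^2+\beta^2=1$ and $k-\rho>2$, so the angular integral is positive. Also $\alpha\ge2^{-1/2}$. The right-hand side is therefore at most $-c\int\mu(w)N_w(H)^2\dd w$ for some $c>0$. Lemma~\ref{lem:N} and Young's inequality yield \eqref{eq:Garding}.
\end{proof}

We record the conservation laws and the $H$-theorem in this setting. If $p$ is a collision invariant, then $p/m\in V$ by Lemma~\ref{lem:V}(i), so $\Pi_0$ is well defined on $L^2_xW_k$. The usual symmetrization of \eqref{eq:weak}, extended by density, gives for $f,g\in V_k$
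\begin{equation}\label{eq:conserv}
\big(Q(f,g)+Q(g,f),\,p\big)=0,\qquad L^*(p/m)=0,\qquad L(m\mu p)=0 .
\end{equation}
If $\Psi\in V$ and $\phi=m\Psi$, then $m^2\mu\Psi\in V$ by Lemma~\ref{lem:V}(ii), and
\begin{equation}\label{eq:H}
-\Re\big(L^*\Psi,\,m^2\mu\Psi\big)\ge\frac14\int B\,\mu\mu_*\,|\phi'+\phi'_*-\phi-\phi_*|^2\dd\sigma\dd v_*\dd v .
\end{equation}
Indeed, for $\Psi\in C_c^\infty$ the left-hand side is $-\Re(\LL(\mu\phi),\phi)$, and the same symmetrization gives equality. The general case follows by density and Fatou's lemma.

\subsection{Non homogeneous estimates}

\begin{lem}\label{lem:nonhom}
We have $\|Q(f,g)\|_\bZ\lesssim\|f\|_\bX\|g\|_\bY+\|g\|_\bX\|f\|_\bY$.
\end{lem}

\begin{proof}
Let subscripts $\xi,\eta\in\Z^3$ denote Fourier coefficients in $x$. By \eqref{eq:key} and $L^2_{k_n}\subset L^1_4$,
\[
\|Q(f,g)_\xi\|_{W_{k_j}}\lesssim\sum_\eta\Big(\|f_\eta\|_{L^2_{k_n}}\|g_{\xi-\eta}\|_{V_{k_j}}+\|g_\eta\|_{L^2_{k_n}}\|f_{\xi-\eta}\|_{V_{k_j}}\Big).
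\]
For $0\le j\le n$, multiplication is continuous from $H^n(\T^3)\times H^j(\T^3)$ to $H^j(\T^3)$, because $n\ge2$. Apply this to the scalar functions whose Fourier coefficients are the norms on the right-hand side.
\end{proof}

\section{Exponential decay of the linearized semigroup}\label{sec:lin}

We work with the unknown $G=mh$, in the complex spaces $\bH=L^2_{x,v}$, $\bV=L^2_xV$ and $\bV'=L^2_xV'$. Note that $L^*$ also satisfies \eqref{eq:Garding}.

\subsection{The linear Cauchy problem}

\begin{lem}\label{lem:lin}
Let $G_0\in\bH$, $F\in L^2(0,T;\bV')$ and $a\in\R$.
\begin{enumerate}
\item[(i)] If $G\in L^2(0,T;\bV)$ solves $\partial_tG\pm v\cdot\nabla_xG=F$ with datum $G_0$, then $G\in C([0,T];\bH)$ and $\|G(t)\|^2=\|G_0\|^2+2\Re\int_0^t(F,G)\dd\tau$.
\item[(ii)] The problem
\begin{equation}\label{eq:linear}
\partial_tG+v\cdot\nabla_xG=(L+a)G+F,\qquad G(0)=G_0,
\end{equation}
has a unique solution in $L^2(0,T;\bV)$. With a constant depending only on $c_0$,
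\begin{equation}\label{eq:energy}
\sup_{[0,T]}\|G\|^2+\int_0^T\|G\|_\bV^2\lesssim\|G_0\|^2+\int_0^T\|F\|_{\bV'}^2+(M+a)_+\int_0^T\|G\|^2 .
\end{equation}
The same holds with $-v\cdot\nabla_x$ and $L^*$ in place of $v\cdot\nabla_x$ and $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_R$ be multiplication by $\chi_R(v)$ followed by projection on the spatial frequencies $|\xi|\le R$. It is self-adjoint on $\bH$ and commutes with $v\cdot\nabla_x$. The operator $P_R\,v\cdot\nabla_x$ is bounded and skew-adjoint on $\bH$. By Lemma~\ref{lem:V}, $P_R$ tends strongly to the identity on $\bV$.

(i) For $P=P_R$ or $P=P_R-P_{R'}$, we have $\partial_tPG\in L^2(0,T;\bV')$. By Theorem~\ref{theo:Lions}(a),
\[
\|PG(t)\|^2=\|PG_0\|^2+2\Re\int_0^t(F,P^2G)\dd\tau .
\]
The second choice of $P$ shows that $(P_RG)$ is Cauchy in $C([0,T];\bH)$. The first then gives the identity in the limit.

(ii) Part (i) and \eqref{eq:Garding} give \eqref{eq:energy}, and Gronwall's lemma gives uniqueness. For existence, replace $v\cdot\nabla_x$ by $P_R\,v\cdot\nabla_x$ and apply Theorem~\ref{theo:Lions}(b). The resulting solutions satisfy \eqref{eq:energy}, so they are bounded in $L^2(0,T;\bV)$ by Gronwall's lemma. Any weak limit solves \eqref{eq:linear}.
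\end{proof}

Taking $a=0$ and $F=0$, we obtain a strongly continuous semigroup $S(t)$ on $\bH$, and we set $S_\Lambda(t)=m^{-1}S(t)m$. By uniqueness, the semigroups $S_\Lambda$ obtained for different values of $k$ agree. Polarizing the identity in (i) shows that $S(t)^*$ is the semigroup of the equation
\begin{equation}\label{eq:adjoint}
\partial_t\Psi=v\cdot\nabla_x\Psi+L^*\Psi .
\end{equation}
Let $\Pi=m\Pi_0m^{-1}$. Polarization and \eqref{eq:conserv} also show that solutions of \eqref{eq:linear} satisfy $\partial_t\Pi G=a\Pi G+\Pi F$, and that $\Pi$ commutes with $S(t)$. Hence $S(t)^*$ preserves
\[
\ker\Pi^*=\{\Psi\in\bH:\ (\Psi,m\mu p)=0\text{ for all collision invariants }p\}.
\]

\subsection{A resolvent estimate for the adjoint}

\begin{lem}\label{lem:resolvent}
Let $\lambda=0$ or $0<\lambda<\lambda_\star(k)$. There is $c>0$ with the following property. Suppose that $\Re z\ge-\lambda$, $\xi\in\Z^3$, $\Psi\in V$ and
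\[
(z-iv\cdot\xi-L^*)\Psi=\Theta\in L^2(\R^3).
\]
If $\xi=0$, suppose also that $(\Psi,m\mu p)=0$ for all collision invariants $p$. Then $\|\Theta\|\ge c\|\Psi\|$.
\end{lem}

\begin{proof}
If not, there is a sequence $(z_\ell,\xi_\ell,\Psi_\ell,\Theta_\ell)$ as in the statement, with $\|\Psi_\ell\|=1$ and $\|\Theta_\ell\|\to0$.

\smallskip\noindent\emph{Step 1. Compactness.} Test the equation against $\chi_R\Psi_\ell$, take the real part and let $R\to\infty$. By \eqref{eq:Garding}, $c_0\|\Psi_\ell\|_V^2\le M+\lambda+\|\Theta_\ell\|$. By Lemma~\ref{lem:V}(i), a subsequence converges to some $\Psi$ weakly in $V$ and strongly in $L^2$. In particular $\|\Psi\|=1$.

Suppose that $|z_\ell|+|\xi_\ell|\to\infty$ along a subsequence. Dividing the equation by this number and extracting again, we get $(z_\infty-iv\cdot\xi_\infty)\Psi=0$ with $|z_\infty|+|\xi_\infty|=1$. The first factor is nonzero almost everywhere, so this is impossible. We may therefore assume that $\xi_\ell=\xi$ and $z_\ell\to z$. Then
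\begin{equation}\label{eq:eigen}
(z-iv\cdot\xi-L^*)\Psi=0,\qquad \Re z\ge-\lambda .
\end{equation}
Put $\phi=m\Psi\ne0$. We shall show that $\xi=0$ and that $\phi$ is a collision invariant. This is a contradiction, since the orthogonality condition passes to the limit and, with $p=\phi$, gives $\int\mu|\phi|^2=0$.

\smallskip\noindent\emph{Step 2. The case $\lambda=0$.} Test \eqref{eq:eigen} against $m^2\mu\Psi$, which belongs to $V$ and has Gaussian decay. The real part gives, by \eqref{eq:H},
\[
\Re z\int\mu|\phi|^2\dd v+\frac14\int B\,\mu\mu_*\,|\phi'+\phi'_*-\phi-\phi_*|^2\le0 .
\]
Hence $\phi'+\phi'_*=\phi+\phi_*$ almost everywhere. The restriction $\theta\le\pi/2$ is removed by changing $\sigma$ into $-\sigma$. By Theorem~\ref{theo:inv}, $\phi$ is a collision invariant. Then $L^*\Psi=0$ by \eqref{eq:conserv}, and \eqref{eq:eigen} forces $\xi=0$.

\smallskip\noindent\emph{Step 3. The case $0<\lambda<\lambda_\star(k)$.} The function $e^{zt}e^{i\xi\cdot x}\Psi$ solves \eqref{eq:adjoint}. For $h_0\in C_c^\infty$ with $\Pi_0h_0=0$, we thus have
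\[
\big(S_\Lambda(t)h_0,\,e^{i\xi\cdot x}\phi\big)=e^{\bar zt}\big(h_0,\,e^{i\xi\cdot x}\phi\big).
\]
By \eqref{eq:rate}, the left-hand side is $o(e^{-\lambda t})$. Since $\Re z\ge-\lambda$, it follows that $(h_0,e^{i\xi\cdot x}\phi)=0$. So $e^{i\xi\cdot x}\phi$ annihilates every test function annihilated by $p_1,\dots,p_5$. It is therefore a linear combination of them, and in particular $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:lin}}
Let $A$ be the generator of $S(t)^*$ on $\ker\Pi^*$. For $\Psi\in D(A)$,
\[
\Psi=\int_0^\infty e^{-(M+1)t}S(t)^*(M+1-A)\Psi\dd t ,
\]
so \eqref{eq:energy} with $a=-M$ shows that $D(A)$ embeds continuously in $\bV$. By \eqref{eq:adjoint}, $A\Psi=v\cdot\nabla_x\Psi+L^*\Psi$. Let $\lambda$ be as in Lemma~\ref{lem:resolvent}. Applying that lemma to each Fourier coefficient of $\Psi$, we get $\|(z-A)\Psi\|\ge c\|\Psi\|$ whenever $\Re z\ge-\lambda$. By Theorem~\ref{theo:GP}, there is $\lambda'>\lambda$ such that
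\begin{equation}\label{eq:decay}
\|S(t)(1-\Pi)\|_{\bH\to\bH}=\|S(t)^*(1-\Pi^*)\|_{\bH\to\bH}\lesssim e^{-\lambda't}.
\end{equation}
The case $\lambda=0$ shows that $\lambda_\star(k)>0$, and the theorem follows. \qed

\subsection{The equation with a source}

\begin{prop}\label{prop:source}
Let $0\le\lambda<\lambda_\star(k)$. If $\Pi_0h_0=0$ and $\Pi_0F=0$, the solution of $\partial_th=\Lambda h+F$, $h(0)=h_0$, satisfies
\[
\|e^{\lambda t}h\|_{L^\infty(\R_+;L^2_xL^2_k)}+\|e^{\lambda t}h\|_{L^2(\R_+;L^2_xV_k)}\lesssim\|h_0\|_{L^2_xL^2_k}+\|e^{\lambda t}F\|_{L^2(\R_+;L^2_xW_k)} .
\]
\end{prop}

\begin{proof}
Call $K$ the right-hand side. The function $G=e^{\lambda t}mh$ solves \eqref{eq:linear} with $a=\lambda$, datum $mh_0$ and source $e^{\lambda t}mF$. By \eqref{eq:energy}, it suffices to prove that $\|G\|_{L^2(\R_+;\bH)}\lesssim K$. Let $G_1$ solve the same problem with $a=-M$. Then $\Pi G_1=0$, and \eqref{eq:energy} gives $\|G_1\|_{L^2(\R_+;\bH)}\lesssim K$. By Duhamel's formula,
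\[
G(t)=G_1(t)+(M+\lambda)\int_0^te^{\lambda(t-\tau)}S(t-\tau)G_1(\tau)\dd\tau .
\]
We conclude by \eqref{eq:decay} and Young's convolution inequality.
\end{proof}

\section{Cauchy theory for the Boltzmann equation}\label{sec:nonlin}

We now prove Theorem~\ref{theo:main}. Write $\lambda_\star=\lambda_\star(k_0)$, which is positive by Theorem~\ref{theo:lin}, and set
\[
\|h\|_\lambda=\|e^{\lambda t}h\|_{L^\infty(\R_+;\bX)}+\|e^{\lambda t}h\|_{L^2(\R_+;\bY)},\qquad
\Gamma(f,g)=\tfrac12\big(Q(f,g)+Q(g,f)\big).
\]
With $f=\mu+h$ and $h_0=f_0-\mu$, equation \eqref{eq:Bol} becomes $\partial_th=\Lambda h+\Gamma(h,h)$.

\subsection{A priori estimates}
Let $0\le\lambda<\lambda_\star$, so that $\lambda<\lambda_\star(k_j)$ for all $j$. The linear equation acts separately on each Fourier mode in $x$. Apply Proposition~\ref{prop:source} with $k=k_j$ to the mode $\xi$, square, multiply by $\la\xi\ra^{2j}$, and sum over $\xi$ and $j$. If $\Pi_0h_0=0$ and $\Pi_0F=0$, we find that the solution of $\partial_th=\Lambda h+F$, $h(0)=h_0$, satisfies
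\begin{equation}\label{eq:linX}
\|h\|_\lambda\le C_\lambda\big(\|h_0\|_\bX+\|e^{\lambda t}F\|_{L^2(\R_+;\bZ)}\big).
\end{equation}
It is continuous in time with values in $\bX$, since its Fourier series converges uniformly in time.

Let $\mathcal T(f,g)$ be the solution with datum $0$ and source $\Gamma(f,g)$. By \eqref{eq:conserv}, $\Pi_0\Gamma(f,g)=0$. Hence \eqref{eq:linX} and Lemma~\ref{lem:nonhom} give
\begin{equation}\label{eq:bilin}
\|\mathcal T(f,g)\|_{\lambda'}\le C_{\lambda'}\|f\|_\lambda\|g\|_\lambda\qquad\text{if }0\le\lambda'\le2\lambda\text{ and }\lambda'<\lambda_\star .
\end{equation}

\subsection{End of the proof}
\emph{Existence.} Fix once and for all $\lambda_0\in(0,\lambda_\star)$. Let $C_0$ be a constant for \eqref{eq:linX} and \eqref{eq:bilin} with $\lambda=\lambda'=\lambda_0$, and let $\varepsilon_0\le1/(8C_0^2)$. The map
\[
h\longmapsto S_\Lambda(t)h_0+\mathcal T(h,h)
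\]
sends the ball $\{\|h\|_{\lambda_0}\le2C_0\|h_0\|_\bX\}$ of real functions into itself, and is $\frac12$-Lipschitz there. Its fixed point $h$ gives a global weak solution, which satisfies the first estimate of the theorem.

\smallskip\noindent\emph{Rate of decay.} If $\|h\|_\lambda\lesssim\|h_0\|_\bX$, then the fixed point equation, \eqref{eq:linX} and \eqref{eq:bilin} give $\|h\|_{\lambda'}\lesssim\|h_0\|_\bX$ for all $0\le\lambda'\le2\lambda$ with $\lambda'<\lambda_\star$. Starting from $\lambda_0$, we reach any rate below $\lambda_\star$ in finitely many steps, without changing $\varepsilon_0$.

\smallskip\noindent\emph{Uniqueness.} Let $\mu+h+g$ be another global weak solution with the same datum. Then $g(0)=0$ and $\partial_tg=\Lambda g+\Gamma(2h+g,g)$. By Lemma~\ref{lem:nonhom}, this source lies in $L^2(0,T;\bZ)$ for every $T$. By uniqueness in Lemma~\ref{lem:lin}, $g$ coincides on $[0,T]$ with the linear solution whose source is cut off at time $T$. Therefore
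\[
y(T)=\|g\|_{L^\infty(0,T;\bX)}+\|g\|_{L^2(0,T;\bY)}
\]
is continuous and tends to $0$ as $T\to0$. By \eqref{eq:linX} with $\lambda=0$ and Lemma~\ref{lem:nonhom}, $y\le C(\varepsilon_0+y)\,y$, with $C$ independent of $T$ and $\varepsilon_0$. Choose $\varepsilon_0\le1/(2C)$. Then $y$ takes no value in $(0,1/(2C))$, so it vanishes identically. \qed

\appendix
\section{Classical tools}\label{app}

\begin{theo}[J.-L. Lions; {\cite[Chapters 1 and 3]{LM}}]\label{theo:Lions}
Let $\bV\subset\bH\subset\bV'$ be separable Hilbert spaces, with continuous and dense embeddings.
\begin{enumerate}
\item[(a)] If $G\in L^2(0,T;\bV)$ and $\partial_tG\in L^2(0,T;\bV')$, then $G\in C([0,T];\bH)$ and $\frac{\mathrm d}{\mathrm dt}\|G\|^2=2\Re(\partial_tG,G)$.
\item[(b)] Let $K:\bV\to\bV'$ be bounded, with $\Re(KG,G)\le-c\|G\|_\bV^2+C\|G\|^2$ for some $c>0$. For $G_0\in\bH$ and $F\in L^2(0,T;\bV')$, the problem $\partial_tG=KG+F$, $G(0)=G_0$, has a unique solution in $L^2(0,T;\bV)$.
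\end{enumerate}
\end{theo}

\begin{theo}[Gearhart--Pr\"uss; {\cite[Theorem V.1.11]{EN}}]\label{theo:GP}
Let $A$ generate a strongly continuous semigroup on a complex Hilbert space. Suppose that, for some $c>0$, $\|(z-A)\Psi\|\ge c\|\Psi\|$ for all $\Psi\in D(A)$ and $\Re z\ge-\lambda$. Then $\|e^{tA}\|\lesssim e^{-\lambda't}$ for some $\lambda'>\lambda$.
\end{theo}

The hypothesis in \cite{EN} is that the resolvent exists and is bounded on the half-plane. This follows from ours. The half-plane contains a point of the resolvent set, and by the Neumann series, the open disc of radius $c$ around any such point is again in the resolvent set.

\begin{theo}[Collision invariants; {\cite[Section 3.1]{CIP}}]\label{theo:inv}
If $\phi\in L^2(\mu\dd v)$ satisfies $\phi'+\phi'_*=\phi+\phi_*$ for almost every $(v,v_*,\sigma)$, then $\phi$ is almost everywhere a linear combination of $1,v_1,v_2,v_3,|v|^2$.
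\end{theo}

\end{document}
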